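# Injectivity and hard Lefschetz for the Lusztig–Yun map

Claude

*Autonomous unpublished manuscript*

## 1. The map Ψ

**1.1.** Let $G$ be a semisimple group, split over $\mathbf F_p$, with Weyl group $W$. Write $\underline W$ for the set of conjugacy classes in $W$ and $\mathcal R_W$ for the group of virtual representations of $W$. For good $p$, Lusztig and Yun [LY] constructed a map $\Psi:\underline W\to\mathbf Z[\mathbf q]\otimes\mathcal R_W$. They showed that it refines the map $\Phi$ of [L11] from $\underline W$ to unipotent classes.

We prove that this refinement is the finest possible: $\Psi$ is injective, even after $\mathbf q$ is given any positive value. We also find a basis for the span of its image (Theorem 1.4). We then lift the palindromic symmetry of $\Psi(C)$, conjectured in [LY] and proved in [T], to a $W$-equivariant hard Lefschetz theorem (Theorem 1.5). Earlier work is discussed in 1.6.

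Let $S$ be the set of simple reflections and $|w|$ the length. Let $w_0$ be the longest element and $\nu=|w_0|$. Let $\rho$ be the reflection representation, $r=\dim\rho$ and $m(w)=\dim\rho^w$. For $C\in\underline W$, let $m(C)$ be the value of $m$ on $C$. Let $l(C)$ be the least length in $C$, attained on the subset $C_{min}$. We identify virtual representations with their characters.

**1.2.** For real $q>0$, let $\mathcal H_q$ be the real Hecke algebra, with basis $T_w$ and $(T_s+1)(T_s-q)=0$. We use the following facts from [GP, Chapters 3, 7–9].

The algebra $\mathcal H_q$ is split semisimple. Its simple modules $E_q$ are indexed by $E\in\operatorname{Irr}(W)$, and $\operatorname{tr}(T_w,E_q)$ is a polynomial in $q^{1/2}$. For $w\in C_{min}$, the image $T_C$ of $T_w$ in $\bar{\mathcal H}_q=\mathcal H_q/[\mathcal H_q,\mathcal H_q]$ depends only on $C$, and the $T_C$ form a basis of $\bar{\mathcal H}_q$. If $I\subset S$, an element of minimal length in a class of $W_I$ has minimal length in its class in $W$.

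Now let $q$ be a power of $p$, with Frobenius map $F$. Let $\mathcal B$ be the flag variety, $\mathcal U$ the unipotent variety, and $B\in\mathcal B^F$. The functions on $\mathcal B^F$ form the $\mathcal H_q\times G^F$-module $\mathcal F=\bigoplus_E E_q\otimes\mathcal F_E$. Let $R^1_y$, for $y\in W$, be the Deligne–Lusztig virtual representations. By [L84, 4.23], the numbers
$$\{E,E'\}=\sharp(W)^{-1}\sum_{y\in W}(\mathcal F_E:R^1_y)\operatorname{tr}(y,E')$$
depend only on $W$, and they vanish unless $E,E'$ are in the same family. For any real $q>0$, define
$$\tau_q:\bar{\mathcal H}_q\to\mathbf R\otimes\mathcal R_W,\qquad \tau_q(h)=\sum_{E,E'}\operatorname{tr}(h,E_q)\{E,E'\}E'.$$
By [LY, 1.10(c)] or [T, Theorem 8]:

(a) *If $h$ lies in the Hecke algebra of $W_I$, then $\tau_q(h)$ is induced from the analogous element for $W_I$.*

**1.3.** Let $\mathbf s=(s_1,\dots,s_n)$ be a word in $S$, with product $w$. Put $T_{\mathbf s}=T_{s_1}\cdots T_{s_n}$. For $q$ a power of $p$, let $a_{\mathbf s,y}=\sum\operatorname{tr}(u,R^1_y)$. The sum is over all $u\in\mathcal U^F$ and all chains $B=B_0,B_1,\dots,B_n=uBu^{-1}$ in $\mathcal B^F$ with $B_{k-1},B_k$ in relative position $s_k$. We show, for any $p$, that
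$$a_{\mathbf s,y}=q^\nu(q-1)^r\det(q-y,\rho)^{-1}\,\tau_q(T_{\mathbf s})(y).\tag{a}$$
(Compare [LY, 2.6].) Letting $B_0$ vary, we get
$$\sharp(\mathcal B^F)\,a_{\mathbf s,y}=\sum_E\operatorname{tr}(T_{\mathbf s},E_q)\sum_{u\in\mathcal U^F}\operatorname{tr}(u,\mathcal F_E)\operatorname{tr}(u,R^1_y).$$
By [DL, 4.2], the average over $\theta$ of the characters $R_y^\theta$ equals $R^1_y$ on $\mathcal U^F$ and vanishes elsewhere. Only $\theta=1$ contributes unipotent constituents, and there are $\det(q-y,\rho)$ characters $\theta$. So the inner sum equals $\sharp(G^F)\det(q-y,\rho)^{-1}(\mathcal F_E:R^1_y)$, and (a) follows.

We define $\Psi(\mathbf s)$, a priori with coefficients rational in $\mathbf q^{1/2}$, by
$$\Psi(\mathbf s)|_q(y)=(q-1)^{m(w)}\det(q-y,\rho)^{-1}\,\tau_q(T_{\mathbf s})(y).\tag{b}$$
Here $|_q$ means evaluation at $\mathbf q=q$. If $\mathbf s$ is a reduced word for some $w\in C_{min}$, then (a) shows that $\Psi(\mathbf s)$ is the element $\Psi(C)\in\mathbf Z[\mathbf q]\otimes\mathcal R_W$ of [LY, 1.12, 1.13]. In particular, the definition in [LY] gives the same map when $p$ is bad.

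For $I\subset S$, let $C_I\in\underline W$ be the class of the longest element of $W_I$. For irreducible $W$, let $\underline W^*$ be obtained from $\underline W$ by removing the classes $C_I$ with $I$ of type $E_7$ or $E_8$. This removes one class in type $E_7$, two in type $E_8$, and none otherwise.

**Theorem 1.4.** *Let $q>0$ be real.*

(a) *If $C\ne C'$, then $\Psi(C)|_q$ and $\Psi(C')|_q$ are linearly independent. In particular, $\Psi$ is injective, and so is the map $\underline W\to\mathcal R_W$, $C\mapsto\Psi(C)|_1$.*

(b) *If $W$ is irreducible, the $\Psi(C)|_q$ with $C\in\underline W^*$ form a basis of the span of all the $\Psi(C)|_q$. For arbitrary $W$, the $\Psi(C)|_q$ form a basis of $\mathbf R\otimes\mathcal R_W$ if and only if $W$ has no factor of type $E_7$ or $E_8$.*

(c) *If $W$ is irreducible, of any type, the polynomials $\Psi(C)$, $C\in\underline W$, are linearly independent over $\mathbf Q$.*

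Taking $q$ transcendental gives (a) and (b) over $\mathbf Q(\mathbf q)$. Irreducibility cannot be dropped from (c); see 5.2.

In 4.1 we attach to a word $\mathbf s$ finite dimensional representations $H^{i,j}$ of $W$. They are weight-graded pieces of the cohomology of a variety, with the Springer action.

**Theorem 1.5.** *Let $\mathbf s$ be any word in $S$, of length $n$ and with product $w$. Put $d=(n-r+m(w))/2$.*

(a) *We have $H^{i,j}=0$ unless $0\le i\le 2d$, and $\Psi(\mathbf s)=\sum_{i,j}(-1)^j\mathbf q^iH^{i,j}$.*

(b) *There are $W$-equivariant maps $\omega:H^{i,j}\to H^{i+2,j+2}$ such that*
$$\omega^k:H^{d-k,j}\to H^{d+k,j+2k}$$
*is an isomorphism for all $k\ge0$ and all $j$.*

The coefficients of $\Psi(C)$ need not be actual representations [LY, 3.5]. The theorem gives a substitute. The parts $\Psi^+,\Psi^-$ coming from even and odd $j$ have actual representations as coefficients. Each is palindromic, and its coefficient of $\mathbf q^i$ embeds in its coefficient of $\mathbf q^{i+2}$ when $i<d$.

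**1.6.** Trinh [T] studied $\tau_q$ on all braids. He proved that $\Psi(\mathbf s)$ is a palindromic polynomial, and he categorified $\tau_q$ by the equivariant homology of generalized Steinberg varieties. Our variety is a rigidified form of his.

The method of §4 is due to Mellit [M], who proved the "curious" hard Lefschetz theorem for character varieties and braid varieties of $GL_n$. It uses a stratification of Deodhar type and a 2-form which is nondegenerate on the torus factor of each stratum. Related Lefschetz theorems are known for link homology in type $A$ [GHM], for braid varieties of all types [GLS], and for generic tame character varieties of reductive groups [Su]. Lemma 4.5 is a variant of the nondegeneracy statements in [M] and [Su]. Theorem 1.5 adds the case of unipotent monodromy, with the Springer action, in every type and with no hypothesis on $w$.

I know of no earlier result like Theorem 1.4. Part (b) corrects a remark in the arXiv version of [LY, 2.5], where the matrix $(\{E,E'\})$ is said to be singular in types $B_{12}$, $C_{12}$ and $E_6$. These cases are worked out in 5.1.

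## 2. The truncated Fourier matrix

In this section $W$ is irreducible. Three families are called *exceptional*: $\{\phi_{512,11},\phi_{512,12}\}$ in type $E_7$, and $\{\phi_{4096,11},\phi_{4096,12}\}$ and $\{\phi_{4096,26},\phi_{4096,27}\}$ in type $E_8$. On each of them, all four numbers $\{E,E'\}$ equal $1/2$; see [L84, Chapter 4] and [LY, 1.5].

**Proposition 2.1.** *If the family $c$ is not exceptional, the matrix $(\{E,E'\})_{E,E'\in c}$ is invertible.*

A family with one member has matrix $(1)$, which settles type $A$. The other types are treated in 2.2–2.4.

**2.2.** Let $W$ be of type $B$, $C$ or $D$, and let $\sharp(c)>1$. By [L84, 4.5, 4.6], there is a set $N$ with $2e+1$ elements (types $B,C$) or $2e$ elements (type $D$), and an $e$-element subset $M_0\subset N$, with the following properties. The members of $c$ correspond to the $e$-element subsets $M\subset N$, taken up to complement in type $D$. Up to a nonzero constant, $\{M,M'\}$ is $-1$ raised to the power $\sharp((M\triangle M_0)\cap(M'\triangle M_0))$.

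This exponent is congruent modulo 2 to
$$\sharp(M\cap M')+\sharp(M\cap M_0)+\sharp(M'\cap M_0)+e.$$
Multiply functions of $M$ by $(-1)^{\sharp(M\cap M_0)}$. We are then reduced to the operator
$$(Lf)(M)=\sum_{M'}(-1)^{\sharp(M\cap M')}f(M')$$
on functions on $e$-element subsets. In types $B,C$ we must show that $L$ is injective. In type $D$ we must show that it is injective on the functions with $f(N-M)=(-1)^ef(M)$.

The operator $L$ commutes with the symmetric group of $N$. The space of functions is the sum of pairwise nonisomorphic irreducible modules $V_0,\dots,V_e$, where $V_k$ is generated by
$$f_k(M)=\prod_{i=1}^k\bigl(1_M(a_i)-1_M(b_i)\bigr)$$
for distinct $a_1,b_1,\dots,a_k,b_k\in N$. So $L$ is a scalar on each $V_k$.

To find this scalar, evaluate $Lf_k$ at a set $M$ containing every $a_i$ and no $b_i$. Only the $M'$ containing exactly one element of each pair contribute, and each pair gives a factor $-2$. With $j=e-k$, the scalar is therefore
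$$(-2)^k\cdot\bigl(\text{coefficient of }z^j\text{ in }(1-z^2)^j(1+z)^{\sharp(N)-2e}\bigr).\tag{a}$$
In types $B,C$ this is $\pm2^k\binom{j}{\lfloor j/2\rfloor}\ne0$. In type $D$, complementation acts on $V_k$ by $(-1)^k$. So only even $j$ are relevant, and for these (a) is $\pm2^k\binom j{j/2}\neq0$.

**2.3.** Let $W$ be of exceptional type. In [L84, Chapter 4], $c$ is identified with a set of conjugacy classes of pairs $(x,\sigma)$. Here $x$ lies in a symmetric group $\Gamma=S_n$ with $n\le5$, and $\sigma$ is an irreducible character of the centralizer $\Gamma_x$. The tables there say that the pairs which occur are those with $x\in\ker\sigma$, apart from the following omissions.

- In the largest families of $G_2,F_4,E_8$, for which $n=3,4,5$ respectively, the pair $(1,\operatorname{sgn})$ is omitted.
- In the last two of these, $(z,\epsilon)$ is also omitted. Here $z=(12)(34)$, and $\epsilon$ is the linear character of the dihedral group $\Gamma_z$ whose kernel is cyclic of order 4.

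These three families have $4,11,17$ members. In all other families $n\le3$.

Consider conjugation invariant functions on commuting pairs in $\Gamma$. Let $f_{x,\sigma}$ be the one which satisfies $f_{x,\sigma}(x,y)=\sigma(y)$ and vanishes when the first argument is not conjugate to $x$. Lusztig's pairing is
$$\{(x,\sigma),(x',\sigma')\}=\sharp(\Gamma)^{-1}\sum_{ab=ba}f_{x,\sigma}(a,b)\,\overline{f_{x',\sigma'}(b,a)}.$$
Hence a null vector of our matrix is an invariant function $f$ with the following two properties.

(a) *$f(x,y)$ depends on $y$ only through $y\langle x\rangle$, and $f(x,\cdot)$ is orthogonal to the character omitted at $x$, if there is one.*

(b) *For each $y$, consider the function on $\Gamma_y/\langle y\rangle$ which sends a coset $D$ to $\sum_{x\in D}f(x,y)$. It is a multiple of the character omitted at $y$, and it is zero if none is omitted.*

**2.4.** We show that such an $f$ is zero. Apply 2.3(b) with $y=1$, and then 2.3(a). We get a number $\lambda$ such that
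$$f(x,y)=\lambda\operatorname{sgn}(x)\quad\text{whenever }y\in\langle x\rangle.$$
Moreover $\lambda=0$ if nothing is omitted. We now apply 2.3(b) to the other $y$. Steps involving elements not in $S_n$ are to be skipped.

1. Let $y$ be a cycle of length $2,3,5$. The coset $\langle y\rangle$ gives $f(1,y)=\lambda,\,-2\lambda,\,-4\lambda$ respectively.
2. Let $y=z$. The cosets are represented by $1,(12),(13)(24),(1324)$, on which $\epsilon$ is $1,-1,-1,1$. The four sums are
$$f(1,z)+\lambda,\qquad 2f((12),(34)),\qquad 2f(z,(13)(24)),\qquad-2\lambda.$$
Hence $f(1,z)=-3\lambda$ and $f((12),(34))=f(z,(13)(24))=\lambda$.
3. For $y=(12)$, the coset $\{(34),z\}$ gives $f(z,(12))=-\lambda$. Since $f(z,\cdot)$ is orthogonal to $\epsilon$, we get $f(z,(1324))=-\lambda$.
4. For $y=(1324)$, the coset $\langle y\rangle$ gives $f(1,y)=3\lambda$.
5. For $y=(45)$, the coset of $(123)$ gives $f((123),(45))=\lambda$. For $y=(123)$, the coset of $(45)$ gives $f((45),(123))=2\lambda$.
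6. For $y=(123)(45)$, the coset $\langle y\rangle$ gives $f(1,y)+2\lambda+2\lambda-2\lambda=0$. So $f(1,y)=-2\lambda$.

By 2.3(a), these account for all values of $f$. Thus $f=0$ if $\lambda=0$. In the three families with omissions, $\sum_y\operatorname{sgn}(y)f(1,y)$ must vanish. For $n=3,4,5$ this sum is, respectively,
$$\begin{aligned}(1-3-4)\lambda&=-6\lambda,\\ (1-6-9-16-18)\lambda&=-48\lambda,\\ (1-10-45-40-90-96+40)\lambda&=-240\lambda.\end{aligned}$$
So $\lambda=0$ in all cases. This completes the proof of Proposition 2.1.

## 3. Injectivity of Ψ

**3.1.** Until 3.6, $W$ is irreducible. Fix $q>0$ and let $K_q=\ker\tau_q$. An element of $\bar{\mathcal H}_q$ is determined by its traces, and these can be prescribed freely. So Proposition 2.1 gives:

(a) *$h\in K_q$ if and only if $\operatorname{tr}(h,E_q)=0$ for every $E$ outside the exceptional families, and $\operatorname{tr}(h,E_q)+\operatorname{tr}(h,E'_q)=0$ for every exceptional family $\{E,E'\}$.*

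In particular, $\dim K_q=\sharp(\underline W)-\sharp(\underline W^*)$.

**Proposition 3.2.** *Let $h=\sum b_CT_C$ be a nonzero element of $K_q$. Then there is $I\subset S$ of type $E_7$ or $E_8$ such that $b_{C_I}\ne0$ and every $C$ with $b_C\ne0$ meets $W_I$.*

By 3.1, $W$ is of type $E_7$ or $E_8$. So $w_0=-1$, and $T_{w_0}$ is central. For $h\in\mathcal H_q$, let $\pi(h)$ be the coefficient of $T_{w_0}$ in $h$. It equals $q^{-\nu}$ times the coefficient of $T_1$ in $hT_{w_0}$. Hence $\pi$ is a trace, and on $\bar{\mathcal H}_q$ it is the coordinate $b_{C_S}$.

The central idempotent of $E_q$ is
$$e_E=c_E^{-1}\sum_wq^{-|w|}\operatorname{tr}(T_w,E_q)\,T_{w^{-1}},\qquad c_E\dim E=\sum_wq^{-|w|}\operatorname{tr}(T_w,E_q)^2>0.$$
The element $T_{w_0}$ acts on $E_q$ by a nonzero real scalar, which is continuous in $q$. So $\pi(e_E)$ is nonzero, and its sign is that of the scalar by which $w_0$ acts on $E$. On $\phi_{a,b}$ this scalar is $(-1)^b$.

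For an exceptional family $\{E,E'\}$, the signs are therefore opposite, and $\pi(e_E-e_{E'})\neq0$. Since $\dim E=\dim E'$, the image of $e_E-e_{E'}$ lies in $K_q$. Thus $\pi$ does not vanish on $K_q$. In type $E_7$ we have $\dim K_q=1$, and the proposition follows with $I=S$.

In type $E_8$, take $I=S$ if $\pi(h)\ne0$. Otherwise $h$ lies in the line $K_q\cap\ker\pi$. Let $I$ be of type $E_7$, and let $\kappa$ span the kernel for $W_I$. By 1.2, the image of $\kappa$ in $\bar{\mathcal H}_q$ lies in $K_q$ and involves only classes meeting $W_I$. The only element of $W_I$ in $C_I$ is its longest element, as one sees from the eigenvalues on $\rho$. So the image of $\kappa$ has nonzero coefficient at $C_I$. It therefore spans $K_q\cap\ker\pi$, and the proposition follows.

**3.3.** Suppose that $\sum a_C\Psi(C)|_q=0$, with the $a_C$ not all zero. We show:

(a) *If $q\ne1$, then $\sum a_C(q-1)^{m(C)}T_C\in K_q$.*

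(b) *If $q=1$, and $m$ is the least $m(C)$ with $a_C\ne0$, then $\sum_{m(C)=m}a_CT_C\in K_1$.*

Part (a) is immediate from 1.3(b). For (b), we compare $m(y)$ with $m(C)$.

The set $C_{min}$ meets a subgroup $W_J$ with $\sharp(J)=r-m(C)$. If $m(y)<m(C)$, no conjugate of $y$ lies in $W_J$. By 1.2(a), both $\tau_1(T_C)(y)$ and $\Psi(C)(y)$ then vanish.

If $m(y)>m(C)$, then $\tau_1(T_C)(y)=0$ by 1.3(b), because $\Psi(C)$ is a polynomial.

If $m(y)=m(C)$, then $\tau_1(T_C)(y)=n_y\Psi(C)|_1(y)$. Here $n_y=\prod(1-\lambda)$, the product being over the eigenvalues $\lambda\ne1$ of $y$ on $\rho$.

Let $h$ be the sum in (b). It follows that $\tau_1(h)(y)=0$ when $m(y)\ne m$. When $m(y)=m$, we get $\tau_1(h)(y)=n_y\sum_Ca_C\Psi(C)|_1(y)=0$. This proves (b).

**3.4.** We prove Theorem 1.4(b) and (a) for irreducible $W$. By 3.2 and 3.3, the $\Psi(C)|_q$ with $C\in\underline W^*$ are linearly independent. For $q\ne1$, the rank of the whole family is $\sharp(\underline W)-\dim K_q=\sharp(\underline W^*)$. By semicontinuity it is no larger at $q=1$. This gives (b).

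Suppose that $\Psi(C)|_q$ and $\Psi(C')|_q$ are dependent, with $C\neq C'$. By 3.3, there is a nonzero $h=bT_C+b'T_{C'}\in K_q$. By 3.1(a), its traces on $1_q$, $\operatorname{sgn}_q$ and $\rho_q$ vanish. The first two give
$$bq^{l(C)}+b'q^{l(C')}=0,\qquad b(-1)^{l(C)}+b'(-1)^{l(C')}=0.$$
So $bb'\ne0$. By 3.2 we may assume that $C=C_I$ and that $C'$ meets $W_I$. Then $l(C')<l(C)$.

If $q\neq1$, the two equations force $l(C)=l(C')$, a contradiction. If $q=1$, then $b=-b'$, so $C$ and $C'$ have the same trace on $\rho$. An element of $C'\cap W_I$ then acts as $-1$ on the reflection representation of $W_I$. Thus $C'=C_I$, again a contradiction. This gives (a).

**3.5.** We prove Theorem 1.4(c). Suppose that $\sum a_C\Psi(C)=0$, with the $a_C\in\mathbf Q$ not all zero. Apply 3.3(a) with $q$ transcendental, and take the trace on $1_q$. We obtain the polynomial identity
$$\sum a_C(\mathbf q-1)^{m(C)}\mathbf q^{l(C)}=0.\tag{a}$$
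Let $I$ be given by 3.2, and let $C\ne C_I$ be a class meeting $W_I$.

If $m(C)=m(C_I)$, then $l(C)<l(C_I)$. Otherwise $C$ meets a proper parabolic subgroup of $W_I$. Then $l(C)+m(C)$ is at most $36+8<63$ for $I$ of type $E_7$, and at most $63+8<120$ for $I$ of type $E_8$.

In each case $l(C)+m(C)<l(C_I)+m(C_I)$. So the term of $C_I$ in (a) has larger degree than all the others, which is impossible.

**3.6.** For a product of Weyl groups, 1.3(b) gives $\Psi(C_1\times C_2)=\Psi(C_1)\boxtimes\Psi(C_2)$. Ranks are therefore multiplicative. Also, tensor products of nonzero vectors are proportional only if their factors are. So (a) and the second assertion of (b) follow from the irreducible case. This completes the proof of Theorem 1.4.

## 4. A Lefschetz property of Ψ

**4.1.** Until 4.7 we work over $\mathbf C$, with complex cohomology. Write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical. For $s\in S$, let $\alpha_s$ be the simple root and $\varphi_s:SL_2\to G$ the root homomorphism. Let $\varepsilon_s^\pm(x)$ be the images of the upper and lower unitriangular matrices. Put
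$$b_s(x)=\varphi_s\begin{pmatrix}x&-1\\1&0\end{pmatrix}=\varepsilon_s^+(x)\dot s,\qquad\dot s=b_s(0).$$

Fix a word $\mathbf s$ with product $w$. Let
$$\hat Y=Bs_1B\times^B\cdots\times^BBs_nB,$$
with $\hat Y=B$ if $n=0$. The product map $\mu:\hat Y\to G$ is equivariant for conjugation by $B$. We identify $\mathbf A^n\times U\times T$ with $\hat Y$ by
$$(x,u,t)\mapsto\bigl(b_{s_1}(x_1),\dots,b_{s_n}(x_n)\,ut\bigr).$$
Conjugation by $U$ preserves the coordinate $t$. Conjugation by $t_0\in T$ multiplies it by $w^{-1}(t_0)t_0^{-1}$.

Let $T'$ be the identity component of $T^w$, and let $T''=\{w^{-1}(t_0)t_0^{-1}:t_0\in T\}$. These tori have dimensions $m(w)$ and $r-m(w)$. Define
$$Y=\mathbf A^n\times U\times T',\qquad X=Y\cap\mu^{-1}(\mathcal U),\qquad Z=\{(\mathbf g,B')\in X\times\mathcal B:\mu(\mathbf g)\in B'\}.$$
The group $U$ acts on these varieties. So does the finite group
$$A=\{t_0\in T'':w^{-1}(t_0)t_0^{-1}\in T'\}.$$

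By base change, $H_c^*(Z)=H_c^*(X,\mu^*\mathcal S)$, where $\mathcal S$ is the Springer complex on $\mathcal U$. Thus $W$ acts on $H^*_c(Z)$. We normalize the action as in [LY], so that it is trivial on $H^0$ of each Springer fibre. It commutes with $A$ and with cup product by $H^*(X)$, and it preserves the weight filtration (see 4.7). We set
$$H^{i,j}=\operatorname{gr}_{2\nu+2i}H^j_c(Z)^A,$$
where $\operatorname{gr}$ refers to the weight filtration.

**4.2.** Let $\langle\,,\rangle$ be the Killing form. For holomorphic maps $f,g,f_i$ from a complex manifold to $G$, define the 2-forms
$$(f|g)=\langle f^{-1}\mathrm df\wedge \mathrm dg\,g^{-1}\rangle,\qquad(f_1|\cdots|f_k)=\sum_{i=2}^k(f_1\cdots f_{i-1}|f_i).$$
Direct expansion gives $(f|g)+(fg|h)=(f|gh)+(g|h)$. Consequently:

(a) *Replacing consecutive entries $f_i,\dots,f_j$ by their product subtracts $(f_i|\cdots|f_j)$ from $(f_1|\cdots|f_k)$.*

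From the definition we also have:

(b) *$(f|g)=0$ if $f^{-1}\mathrm df$ and $\mathrm dg\,g^{-1}$ take values in orthogonal subspaces, or if $f,g$ are functions of one and the same variable.*

In particular, constant factors can be moved across bars, and dropped at either end.

Let $\eta$ be the closed bi-invariant Cartan 3-form on $G$. We normalize it so that the Polyakov–Wiegmann identity reads
$$(fg)^*\eta=f^*\eta+g^*\eta+\mathrm d(f|g).$$
It vanishes on curves and on Borel subgroups. Hence the form
$$\varpi=(b_{s_1}(x_1)|\cdots|b_{s_n}(x_n)|u|t)$$
on $Y$ satisfies $\mathrm d\varpi=\mu^*\eta$. The group $A$ changes the entries of $\varpi$ by constants which cancel across the bars. So $\varpi$ is $A$-invariant.

Since $\mathcal U$ is contractible, we can write $\eta=\mathrm d\kappa$ on an open neighbourhood of $\mathcal U$ in $G$. Then $\varpi-\mu^*\kappa$ is a closed form on a neighbourhood of $X$ in $Y$. It defines a class $\omega\in H^2(X)$. This class is independent of $\kappa$, because $H^2(\mathcal U)=0$. Hence it is $A$-invariant.

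The second cohomology of any complex variety has weights at most 4. So cup product with $\omega$ induces maps
$$\operatorname{gr}_kH_c^j(Z')\to\operatorname{gr}_{k+4}H_c^{j+2}(Z')$$
for every locally closed $Z'\subset Z$. For $Z'=Z$, these commute with $W$ and $A$.

**4.3.** We now stratify $Z$. For $v\in W$, choose a representative $\dot v$. Let $Z^v$ be the part of $Z$ where $B'$ is $U$-conjugate to $\dot v^{-1}B\dot v$. The action of $U$ gives
$$Z^v\cong\mathbf A^{|v|}\times Z_v,\qquad Z_v=\{\mathbf g\in Y:\dot v\mu(\mathbf g)\in U\dot v\}.$$

To split $Z_v$ further, we write recursively
$$\dot v\,b_{s_1}(x_1)\cdots b_{s_k}(x_k)=u'_kn_ku_k,\qquad u'_k,u_k\in U,\quad n_k\in N_G(T).$$
We start from $u'_0=u_0=1$ and $n_0=\dot v$. Let $v_k\in W$ be the image of $n_k$.

At step $k$, put $s=s_k$ and $\alpha=\alpha_s$. Let $U^s$ be the unipotent radical of $B\cup BsB$. Then
$$u_{k-1}b_s(x_k)=b_s(z_k)u'',\qquad u''\in U^s,$$
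where $z_k-x_k$ is a function of the earlier coordinates. There are three cases.

(i) $v_{k-1}\alpha>0$. Put $u_k'=u'_{k-1}n_{k-1}\varepsilon_s^+(z_k)n_{k-1}^{-1}$, $n_k=n_{k-1}\dot s$ and $u_k=u''$.

(ii) $v_{k-1}\alpha<0$ and $z_k=0$. Put $u'_k=u'_{k-1}$, $n_k=n_{k-1}\dot s$ and $u_k=u''$.

(iii) $v_{k-1}\alpha<0$ and $z_k\ne0$. Use $b_s(z)=\varepsilon_s^-(z^{-1})\,\alpha^\vee(z)\,\varepsilon_s^+(-z^{-1})$, and put
$$u_k'=u'_{k-1}n_{k-1}\varepsilon_s^-(z_k^{-1})n_{k-1}^{-1},\qquad n_k=n_{k-1}\alpha^\vee(z_k),\qquad u_k=\varepsilon_s^+(-z_k^{-1})u''.$$

Each sequence of cases defines a locally closed subset of $\mathbf A^n$. Its coordinates are the $z_k\in\mathbf A^1$ from steps (i) and the $z_k\in\mathbf G_m$ from steps (iii). Let $D$ be the part of $Z_v$ over such a subset, and assume $D\neq\emptyset$.

Let $k_1<\dots<k_h$ be the steps of type (iii). Put $\zeta_j=z_{k_j}$ and $\beta_j=v_{k_j-1}(\alpha_{s_{k_j}})$. Then $n_k$ is $\prod_{k_j\le k}\beta_j^\vee(\zeta_j)$ times a constant.

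With $\tilde u=t^{-1}u_nut$, we have $\dot v\mu(\mathbf g)=u'_n(n_nt)\tilde u$. By the Bruhat decomposition, $D$ is defined by
$$n_nt=\dot v,\qquad\dot v\tilde u\dot v^{-1}\in U.\tag{a}$$
In particular $v_n=v$. So there are $(n-h)/2$ steps of each of the types (i), (ii). At a step of type (iii) we have $v_k=s_{\beta_j}v_{k-1}s_k$, and at the other steps $v_k=v_{k-1}s_k$. Therefore
$$s_{\beta_h}\cdots s_{\beta_1}=vw^{-1}v^{-1}.\tag{b}$$

The second condition in (a) confines $\tilde u$ to an affine space of dimension $\nu-|v|$. We conclude:

(c) *The stratum $\mathbf A^{|v|}\times D$ of $Z$ is isomorphic to $\mathbf A^a\times P$. Here $a=\nu+(n-h)/2$, and $P$ is a fibre of the homomorphism*
$$\phi:\mathbf G_m^h\times T'\to T,\qquad\phi(\zeta,t)=v(t)\prod_j\beta_j^\vee(\zeta_j).$$

**4.4.** We show:

(a) *The restriction of $\omega$ to $D$ is the class of*
$$\Omega=\sum_{i<j}\langle\beta_i^\vee,\beta_j^\vee\rangle\,\mathrm d\log\zeta_i\wedge\mathrm d\log\zeta_j.$$

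The map $\mu$ sends $D$ into the affine space $\dot v^{-1}U\dot v\subset\mathcal U$. On this space $\eta$ vanishes, so $\kappa$ is closed, hence exact. It is therefore enough to prove that $\varpi|_D=\Omega$.

Let $\Omega_k$ be the part of $\Omega$ with $k_j\le k$. We prove by induction on $k$ that
$$(\dot v|b_{s_1}(x_1)|\cdots|b_{s_k}(x_k))=(u'_k|n_k|u_k)+\Omega_k.\tag{b}$$
By induction, the left side is $(u'_{k-1}|n_{k-1}|u_{k-1}|b_s(x_k))+\Omega_{k-1}$. We perform the rewritings of 4.3 and keep track of the form by 4.2(a).

The logarithmic derivatives $\mathrm db_s\,b_s^{-1}$ and $b_s^{-1}\mathrm db_s$ take values in $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$ respectively. Hence
$$(u_{k-1}|b_s(x_k))=0=(b_s(z_k)|u'').$$
So we may pass to $(u'_{k-1}|n_{k-1}|b_s(z_k)|u'')$.

The following operations also leave the form unchanged, by 4.2(b).

- Splitting $b_s(z_k)$ into factors which depend only on $z_k$.
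- Moving a root element past $n_{k-1}$. The logarithmic derivatives of $n_{k-1}$ lie in $\mathfrak t$, which is orthogonal to the root spaces.
- Multiplying two adjacent entries with values in $U$.

In cases (i) and (ii), it remains only to absorb the constant $\dot s$. In case (iii), it remains to multiply $n_{k-1}$ by $\alpha^\vee(z_k)$. If $k=k_j$, this contributes
$$(n_{k-1}|\alpha^\vee(z_k))=\sum_{i<j}\langle\beta_i^\vee,\beta_j^\vee\rangle\,\mathrm d\log\zeta_i\wedge\mathrm d\log\zeta_j=\Omega_k-\Omega_{k-1}.$$
This proves (b).

Since $(u_n|u|t)=0=(t|\tilde u)$, we deduce from (b) and 4.3(a) that
$$\varpi|_D=(u'_n|n_n|t|\tilde u)+\Omega=(u'_n|\dot v|\tilde u)+(n_n|t)+\Omega.$$
The first term on the right vanishes because $\dot v\tilde u\dot v^{-1}\in U$. The second is $-\langle t^{-1}\mathrm dt\wedge t^{-1}\mathrm dt\rangle=0$. This proves (a).

**Lemma 4.5.** *The map $\phi$ is surjective, and $\Omega$ is nondegenerate on its fibres.*

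Put $w'=s_{\beta_h}\cdots s_{\beta_1}$. We have an orthogonal decomposition $\mathfrak t=\mathfrak t^{w'}\oplus\mathfrak m$, where $\mathfrak m=(w'-1)\mathfrak t$. By 4.3(b), $v(\operatorname{Lie}T')=\mathfrak t^{w'}$. The span of the $\beta_j^\vee$ contains $\mathfrak m$. So $\phi$ is surjective.

For $c\in\mathbf C^h$, put $\sigma_k(c)=\sum_{j\le k}c_j\beta_j^\vee$ and $\sigma=\sigma_h$. The tangent space to a fibre is identified with
$$\mathfrak k=\{c\in\mathbf C^h:\sigma(c)\perp\mathfrak m\}.$$
For $c,c'\in\mathbf C^h$ we have
$$\Omega(c,c')=\sum_kc'_k\,\langle\sigma_{k-1}(c)+\sigma_k(c)-\sigma(c),\,\beta_k^\vee\rangle.$$

Suppose that $c\in\mathfrak k$ and that $\Omega(c,\cdot)$ vanishes on $\mathfrak k$. Then there is $\xi\in\mathfrak m$ such that $\Omega(c,c')=-2\langle\xi,\sigma(c')\rangle$ for all $c'\in\mathbf C^h$. Set
$$\xi_k=\xi-\tfrac12\sigma(c)+\sigma_k(c).$$
Then $\xi_k-\xi_{k-1}=c_k\beta_k^\vee$, and $\langle\xi_{k-1}+\xi_k,\beta_k^\vee\rangle=0$. These two equations say that $\xi_k=s_{\beta_k}\xi_{k-1}$.

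Hence $\sigma(c)=\xi_h-\xi_0=(w'-1)\xi_0$ lies in $\mathfrak m$. It is also orthogonal to $\mathfrak m$, so it is zero. Now $\xi_0=\xi$ lies in $\mathfrak m$ and is fixed by $w'$. So $\xi_0=0$. Then all $\xi_k$ vanish, and $c=0$. This proves the lemma.

**4.6.** We prove Theorem 1.5(b). Call a locally closed subvariety $Z'\subset Z$ *Lefschetz* if
$$\omega^k:\operatorname{gr}_{2(\nu+d-k)}H_c^j(Z')\to\operatorname{gr}_{2(\nu+d+k)}H_c^{j+2k}(Z')$$
is bijective for all $k\ge0$ and all $j$.

Consider a stratum $\mathbf A^a\times P$ as in 4.3(c). By 4.5, each component of $P$ is a translate of a torus of even dimension $2e=h-r+m(w)$. Note that
$$a+e=\nu+d,\qquad a\ge\nu.$$
The compactly supported cohomology of the corresponding component of the stratum is the exterior algebra $\Lambda$ on the invariant 1-forms of the torus. The summand $\Lambda^i$ lies in degree $2a+2e+i$ and has weight $2a+2i$.

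By 4.4 and homotopy invariance, $\omega$ acts on $\Lambda$ as multiplication by $\Omega$. Since $\Omega$ is nondegenerate, $\Omega^k:\Lambda^{e-k}\to\Lambda^{e+k}$ is bijective. So every stratum is Lefschetz. Its weights are even and lie between $2\nu$ and $2\nu+4d$.

The strata arise from $Z$ by repeated splitting into an open part and its closed complement. The long exact sequence of such a splitting commutes with $\omega$, and it remains exact after applying $\operatorname{gr}$. By the five lemma, $Z$ is Lefschetz. Its weights are also even and lie in the same range. Taking $A$-invariants gives Theorem 1.5(b) and the vanishing in 1.5(a).

**4.7.** It remains to prove the formula in Theorem 1.5(a). The constructions of 4.1 and 4.3 can be reduced modulo any large prime $p$. We use the standard comparison theorem ([D], [BBD, §6.1]). For large $p$, it identifies $H_c^*(Z)$ with the $\ell$-adic cohomology of the reduction, compatibly with $W$ and $A$. It carries the weight filtration to the filtration by absolute values of Frobenius eigenvalues. In particular, $W$ preserves the weight filtration.

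Fix such a $p$, and let $q$ run over its sufficiently divisible powers. Then $F$ fixes $A$ pointwise, and all components of all strata are products $\mathbf A^a\times\mathbf G_m^{2e}$ over $\mathbf F_q$. So the only eigenvalue of $F$ on $H^{i,j}$ is $q^{\nu+i}$.

Define $\hat Z$ as we defined $Z$, but with $\hat Y$ in place of $Y$. The action map $T''\times Z\to\hat Z$ is a base change of the isogeny
$$T''\times T'\to T,\qquad(t_0,t)\mapsto w^{-1}(t_0)\,t\,t_0^{-1}.$$
So it is a Galois covering with group $A$. Translations act trivially on $H^*_c(T'')$, and the Springer complex with its $W$-action is $G$-equivariant. Hence
$$H_c^*(\hat Z)=H_c^*(T'')\otimes H_c^*(Z)^A,$$
compatibly with $W$ and $F$.

For $u\in\mathcal U^F$ with Springer fibre $\mathcal B_u$, we have [LY, 1.3(a)]
$$\operatorname{tr}(u,R^1_y)=\sum_j(-1)^j\operatorname{tr}(yF,H^j(\mathcal B_u)).$$
The points of $\hat Y^F$ over $u$ correspond to the chains in 1.3. The trace formula therefore gives
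$$a_{\mathbf s,y}=\sum_j(-1)^j\operatorname{tr}(yF,H^j_c(\hat Z))=(q-1)^{r-m(w)}q^\nu\sum_{i,j}(-1)^jq^i\operatorname{tr}(y,H^{i,j}).$$
By 1.3(a) and (b), this is the required identity at infinitely many values of $q$. So it holds identically. This completes the proof of Theorem 1.5.

## 5. Examples

**5.1.** Let $W$ be of type $E_6$. Its largest family has $\Gamma=S_3$. Order its members as $(1,1)$, $(1,\sigma)$, $(1,\operatorname{sgn})$, $((12),1)$, $((123),1)$, where $\sigma$ has degree 2. The matrix $(\{E,E'\})$ is
$$\frac16\begin{pmatrix}1&2&1&3&2\\2&4&2&0&-2\\1&2&1&-3&2\\3&0&-3&3&0\\2&-2&2&0&4\end{pmatrix},$$
and its determinant is $1/6$.

In type $B_{12}$ or $C_{12}$, the largest family has $e=3$ and 35 members. By 2.2(a), the eigenvalues of $L$ are $-3,4,4,-8$, with multiplicities $1,6,14,14$. As a check, their sum is $-35=\operatorname{tr}L$, and the sum of their squares is $35^2=\operatorname{tr}L^2$.

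**5.2.** The Weyl group of type $E_7$ has 60 classes $C_1,\dots,C_{60}$. By Theorem 1.4(b), the $\Psi(C_i)$ are linearly dependent over $\mathbf Q(\mathbf q)$. So their exterior product vanishes. For the product of 60 copies of this group, we get the integral relation
$$\sum_{\pi\in S_{60}}\operatorname{sgn}(\pi)\,\Psi(C_{\pi(1)}\times\dots\times C_{\pi(60)})=0.$$
Thus Theorem 1.4(c) fails for some reducible $W$, although $\Psi$ remains injective.

**5.3.** Let $G=SL_2$. For both $\mathbf s=(s,s,s)$ and $\mathbf s=(s,s)$ we have $d=1$. Formula 1.3(b) gives
$$\Psi(s,s,s)=(\mathbf q^2+1)\,1+\mathbf q\operatorname{sgn},\qquad\Psi(s,s)=(\mathbf q^2-\mathbf q+1)\,1+\mathbf q\operatorname{sgn}.$$
In each case $Z$ has one stratum $\mathbf A^1\times\mathbf G_m^2$. It also has three, respectively two, strata $\mathbf A^2$. This agrees with the total dimensions $(\mathbf q-1)^2+3\mathbf q$ and $(\mathbf q-1)^2+2\mathbf q$.

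For the class of $w_0$ in type $F_4$, we have $d=10$. The coefficient $-2\mathbf q^{10}$ found in [LY, 3.5] therefore comes from cohomology $H^{10,j}$ of middle weight and odd degree.

## References

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[D] P. Deligne, *Poids dans la cohomologie des variétés algébriques*, Proc. ICM (Vancouver, 1974), vol. 1, 79–85.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976), 103–161.

[GHM] E. Gorsky, M. Hogancamp and A. Mellit, *Tautological classes and symmetry in Khovanov–Rozansky homology*, arXiv:2103.01212.

[GLS] P. Galashin, T. Lam and M. Sherman-Bennett, *Braid variety cluster structures, II: general type*, arXiv:2301.07268.

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

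[L84] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, 1984.

[L11] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes*, Represent. Theory 15 (2011), 494–530.

[LY] G. Lusztig and Z. Yun, *From conjugacy classes in the Weyl group to representations*, Proc. Sympos. Pure Math. 108 (2024); arXiv:1912.01754. Section numbers refer to the arXiv version.

[M] A. Mellit, *Cell decompositions of character varieties*, arXiv:1905.10685.

[Su] T. Su, *The P=W conjecture for reductive groups*, arXiv:2611.39492.

[T] M.-T. Q. Trinh, *From the Hecke category to the unipotent locus*, arXiv:2106.07444.
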